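\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Lie}{\mathrm{Lie}}

\begin{document}
\baselineskip=15.5pt
\title[Twisted conjugacy without rigidity]{Twisted conjugacy classes in lattices, without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E45, 22E40, 20E36, 20E18}
\keywords{Twisted conjugacy, $R_\infty$-property, lattices, linear groups, pro-$p$ completion}

\begin{abstract}
A group has the $R_\infty$-property if each of its automorphisms has infinitely many twisted conjugacy classes. Mubeena and Sankaran established this property for irreducible lattices in semisimple Lie groups of real rank at least $2$, using strong rigidity and the normal subgroup theorem. We give a short proof in which both theorems are replaced by elementary facts about finite $p$-groups. It applies to every finitely generated group having a linear representation in characteristic zero whose image is not virtually solvable.
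\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\phi$ be an automorphism of a group $\Gamma$. The formula $g.x=gx\phi(g)^{-1}$ defines an action of $\Gamma$ on itself, whose orbits are the {\it $\phi$-twisted conjugacy classes}. Their number is the {\it Reidemeister number} $R(\phi)$. If $R(\phi)=\infty$ for all $\phi$, then $\Gamma$ is said to have the {\it $R_\infty$-property}. These notions come from Nielsen fixed point theory, and the search for groups with this property goes back to Fel'shtyn and Hill \cite{fh}.

Let $G$ be a connected semisimple Lie group with finite centre. A {\it lattice} in $G$ is a discrete subgroup of finite covolume. It is {\it irreducible} if it has dense image in the quotient of $G$ by each non-compact closed normal subgroup. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Mubeena and Sankaran \cite{ms}]\label{main}
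Let $G$ be a connected non-compact semisimple Lie group with finite centre and real rank at least $2$. Every irreducible lattice in $G$ has the $R_\infty$-property.
\end{theorem}

The argument uses so little about the lattice that it proves the following statement, in which $\rho$ need not be injective.

\begin{theorem}\label{linear}
Let $\Gamma$ be a finitely generated group and $K$ a field of characteristic zero. If there is a homomorphism $\rho:\Gamma\lr\gl(n,K)$ whose image is not virtually solvable, then $\Gamma$ has the $R_\infty$-property.
\end{theorem}

Lattices of rank one were treated geometrically by Levitt and Lustig \cite{ll} and by Fel'shtyn \cite{felshtyn}. Reducible lattices were treated in \cite{ms2}, by reduction to those results and Theorem \ref{main}. Fel'shtyn and Troitsky \cite{ft2} conjectured that a finitely generated residually finite group either is virtually solvable or has the $R_\infty$-property. The non-amenable case was announced in the preprint \cite{ft1}, but is still listed as a conjecture in \cite{sv}; we do not use it.

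The proof in \cite{ms} removes the centre and the compact factors of $G$ with the help of Margulis' normal subgroup theorem, and extends $\phi$ to $G$ by the Mostow--Margulis strong rigidity theorem. It then studies a trace function, using Borel density and the structure of maximal compact subgroups of $\mathrm{Aut}(G)$. We never extend $\phi$ to $G$, and there are no cases to distinguish. The only theorems on lattices that we need are finite generation and Borel density.

The idea is as follows. If $R(\phi)<\infty$, then $\phi$ has boundedly many fixed points in the characteristic finite quotients of $\Gamma$. For a large prime $p$ it therefore fixes no element of order $p$ in these quotients. On the pro-$p$ completion of a characteristic subgroup of finite index, the prime-to-$p$ part of $\phi$ is then a fixed-point-free automorphism {\it of finite order}. An automorphism of finite order can be realized by a permutation matrix, so no rigidity is needed to make it linear.

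The closest earlier work is that of Jabara \cite{jabara} on automorphisms of finite order and of Troitsky \cite{troitsky} on groups of finite upper rank. Both bound the number of fixed points in finite quotients and then apply results on automorphisms with few fixed points (for which see also Shalev \cite{shalev}). The study of linear groups through pro-$p$ completions is familiar from the work of Lubotzky \cite{lubotzky}; see also \cite{ddms}. The three lemmas in \S3 are known in substance, and we include their short proofs. What appears to be new is their combination: the prime is chosen above Jabara's bound, and $\phi$ is replaced by its prime-to-$p$ part.

The results that we quote on lattices and linear groups are stated in \S2. Both theorems are proved in \S3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices and linear groups}

Let $G$ be a connected non-compact semisimple Lie group with finite centre. The centre and the compact simple factors generate a compact normal subgroup $M$. The quotient $\bar G=G/M$ is a non-trivial connected semisimple Lie group with trivial centre and no compact factors. Since $M$ is compact, a lattice $\Gamma\subset G$ maps with finite kernel onto a lattice $\bar\Gamma\subset\bar G$, which is irreducible if $\Gamma$ is. The following two classical theorems hold for every lattice $\bar\Gamma$ in such a group $\bar G$.

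\begin{theorem}[Borel density]\label{density}
The groups $\Ad(\bar\Gamma)$ and $\Ad(\bar G)$ have the same Zariski closure in $\gl(\Lie(\bar G))$. \hfill $\Box$
\end{theorem}

\begin{theorem}[Finite generation]\label{fg}
The group $\bar\Gamma$ is finitely generated. \hfill $\Box$
\end{theorem}

For Theorem \ref{density} see \cite[Ch.~V]{raghunathan}. Theorem \ref{fg} is elementary for cocompact lattices. Its history, and a short geometric proof which uses neither rigidity nor arithmeticity, can be found in \cite{gelander}.

To pass to $p$-adic matrices we use an elementary embedding theorem \cite{cassels}.

\begin{theorem}[Lech, Cassels]\label{embedding}
Let $K$ be a finitely generated field extension of $\bq$ and let $S\subset K$ be finite. For infinitely many primes $p$ there is a field embedding $K\lr\bq_p$ which maps $S$ into $\bz_p$. \hfill $\Box$
\end{theorem}

From the theory of linear algebraic groups we need only the basic facts on Zariski closures, the conjugacy of Borel subgroups and the root space decomposition; see \cite{borel}.

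%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{main} and \ref{linear}}

We begin with two lemmas on finite groups. Write $\Fix(\psi)$ for the subgroup of elements fixed by an automorphism $\psi$. The first lemma is Jabara's twisted form \cite{jabara} of an argument of Landau.

\begin{lemma}\label{landau}
For each $r$ there is a constant $c(r)$ such that $|\Fix(\psi)|\le c(r)$ whenever $\psi$ is an automorphism of a finite group and $R(\psi)\le r$.
\end{lemma}

\begin{proof}
The class equation of the twisted action reads $1=1/a_1+\cdots+1/a_m$, where $m\le r$ and the $a_i$ are the orders of the stabilizers. One of the $a_i$ is $|\Fix(\psi)|$, since $\Fix(\psi)$ is the stabilizer of the identity. For given $m$ and $q>0$, the equation $q=1/a_1+\cdots+1/a_m$ has only finitely many solutions in positive integers: the least $a_i$ is at most $m/q$, and one inducts on $m$.
\end{proof}

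Let $p$ be a prime. An automorphism $\psi$ of a finite group factors uniquely as $\psi=\alpha\beta$, where $\alpha$ and $\beta$ are powers of $\psi$, the order of $\alpha$ is prime to $p$, and that of $\beta$ is a power of $p$. We call $\alpha$ the {\it $p'$-part} of $\psi$. We also recall a standard fact due to Burnside \cite[Ch.~5, Theorem 1.4]{gorenstein}: if an automorphism of a finite $p$-group $Q$ has order prime to $p$ and acts trivially on $Q/Q^p[Q,Q]$, then it is the identity.

\begin{lemma}\label{pgroup}
Let $\psi$ be an automorphism of a finite $p$-group $Q$ with $\Fix(\psi)=1$. Let $k\ge1$ be such that $\psi^k$ acts trivially on $Q/Q^p[Q,Q]$. Then the $p'$-part $\alpha$ of $\psi$ satisfies
\begin{equation}\label{norm}
\alpha^k=\mathrm{id}\qquad\text{and}\qquad x\,\alpha(x)\cdots\alpha^{k-1}(x)=1\quad\text{for all }x.
\end{equation}
\end{lemma}

\begin{proof}
The automorphism $\alpha^k$ is a power of $\psi^k$ and has order prime to $p$, so it is the identity by Burnside's result. Write $\psi=\alpha\beta$ as above. Then $\beta$ permutes $\Fix(\alpha)$ and fixes only the identity there. As $\beta$ has $p$-power order, $|\Fix(\alpha)|\equiv1\pmod p$, so the $p$-group $\Fix(\alpha)$ is trivial. Hence the map $y\mapsto y^{-1}\alpha(y)$ of $Q$ to itself is injective, and therefore surjective. For $x=y^{-1}\alpha(y)$ the product in (\ref{norm}) telescopes to $y^{-1}\alpha^k(y)=1$.
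\end{proof}

The last lemma is a weak form of the theorem of Borel and Mostow \cite[Theorem 4.5]{bm} on fixed points of automorphisms of non-solvable Lie algebras. A determinant suffices to prove it.

\begin{lemma}\label{coset}
Let $F$ be a field of characteristic zero, $\Delta$ a subgroup of $\gl(m,F)$, and $k\ge1$. Suppose that $s\in\gl(m,F)$ normalizes $\Delta$ and that $(xs)^k=1$ for all $x\in\Delta$. Then $\Delta$ is virtually solvable.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. The hypotheses pass to the Zariski closure of $\Delta$, and then to its identity component $H$. It suffices to show that $H$ is solvable. Let $B$ be a Borel subgroup of $H$. Since $sBs^{-1}$ is conjugate to $B$ in $H$, we may replace $s$ by another element of $Hs$ and assume that $s$ normalizes $B$.

For $g\in\langle B,s\rangle$, let $\delta(g)$ be the determinant of $\Ad(g)$ on $\Lie(H)/\Lie(B)$. From $(bs)^k=1=s^k$ we get $\delta(b)^k=1$ for all $b\in B$, so $\delta(B)$ is finite. Suppose that $H$ is not solvable, and let $R$ be its radical. The action of $B$ on $\Lie(H)/\Lie(B)$ factors through $B/R$, and the weights of a maximal torus of $B/R$ are the negative roots of the non-trivial semisimple group $H/R$. Their sum is non-zero, so $\delta(B)$ is infinite, a contradiction.
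\end{proof}

\noindent
{\it Proof of Theorem \ref{linear}:}
Suppose that $\phi$ is an automorphism of $\Gamma$ with $R(\phi)=r<\infty$. We show that $\rho(\Gamma)$ is virtually solvable. Apply Theorem \ref{embedding} to the matrix entries of a finite symmetric generating set of $\rho(\Gamma)$ and the field they generate. We may thus assume that $\rho(\Gamma)\subset\gl(n,\bz_p)$ for a prime $p>c(r)$.

Let $N$ be the intersection of the kernels of the finitely many homomorphisms $\Gamma\lr\gl(n,\bz/p\bz)$. It is characteristic and of finite index in $\Gamma$; in particular it is finitely generated. Its pro-$p$ completion is therefore
\[P=\varprojlim N/L,\]
where $L$ runs over the characteristic subgroups of $N$ of $p$-power index. The matrices in $\gl(n,\bz_p)$ congruent to $1$ modulo $p$ form a pro-$p$ group containing $\rho(N)$. So $\rho|_N$ factors through a homomorphism $\hat\rho:P\lr\gl(n,\bz_p)$.

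Let $k$ be the order of the automorphism induced by $\phi$ on the finite group $N/N^p[N,N]$. Each $L$ as above is characteristic in $\Gamma$. The automorphism induced by $\phi$ on the finite group $\Gamma/L$ has at most $r$ twisted conjugacy classes, since these are the images of the classes of $\phi$. By Lemma \ref{landau} it has fewer than $p$ fixed points. Its fixed subgroup in the $p$-group $N/L$ is thus trivial. By Lemma \ref{pgroup}, the $p'$-part $\alpha_L$ of its restriction to $N/L$ satisfies (\ref{norm}), with the same $k$ for every $L$. By uniqueness of $p'$-parts, the $\alpha_L$ are compatible with the maps of the inverse system. They define an automorphism $\alpha$ of $P$ satisfying (\ref{norm}).

Now define $\pi:P\lr\gl(nk,\bq_p)$ by
\[\pi(x)=\mathrm{diag}\big(\hat\rho(x),\,\hat\rho(\alpha(x)),\,\ldots,\,\hat\rho(\alpha^{k-1}(x))\big),\]
and let $s$ be the cyclic shift $(v_0,\ldots,v_{k-1})\mapsto(v_1,\ldots,v_{k-1},v_0)$ of $(\bq_p^n)^k$. Then $s^k=1$, and $s\pi(x)s^{-1}=\pi(\alpha(x))$ because $\alpha^k=\mathrm{id}$. So $s$ normalizes $\pi(P)$, and
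\[(\pi(x)s)^k=\pi\big(x\,\alpha(x)\cdots\alpha^{k-1}(x)\big)\,s^k=1\qquad\text{for all }x\in P.\]
By Lemma \ref{coset}, $\pi(P)$ is virtually solvable. So are its quotient $\hat\rho(P)$ and the subgroup $\rho(N)\subset\hat\rho(P)$. Since $\rho(N)$ has finite index in $\rho(\Gamma)$, we are done. \hfill $\Box$

\medskip
\noindent
{\it Proof of Theorem \ref{main}:}
Let $\Gamma$ be the lattice, and keep the notation of \S2. As $\Gamma\lr\bar\Gamma$ has finite kernel, $\Gamma$ is finitely generated by Theorem \ref{fg}. Let $\rho$ be the composite $\Gamma\lr\bar G\stackrel{\Ad}{\lr}\gl(\Lie(\bar G))$. If $\rho(\Gamma)$ were virtually solvable, its Zariski closure would be too. This is impossible, since by Theorem \ref{density} the closure contains the non-trivial connected semisimple group $\Ad(\bar G)$. Hence Theorem \ref{linear} applies. \hfill $\Box$

\begin{remark}{\em
(i) Neither irreducibility nor the hypothesis on the rank was used. The same proof covers reducible lattices and lattices of rank one, including those in $\PSL(2,\br)$, for which strong rigidity fails.\\
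(ii) Theorem \ref{linear} confirms the conjecture of \cite{ft2} for finitely generated linear groups in characteristic zero. The proof does not cover positive characteristic, because it depends on the freedom to choose $p>c(r)$.\\
(iii) An automorphism of a lattice may permute the simple factors of $G$. An example is Galois conjugation on $\PSL(2,\bz[\sqrt2])\subset\PSL(2,\br)\times\PSL(2,\br)$. In this example the function $x\mapsto\mathrm{tr}(\Ad(x)\circ d\phi)$ used in the arXiv version of \cite{ms} vanishes identically, and that argument needs another invariant, such as the characteristic polynomial. Such automorphisms need no separate treatment in the proof above.
}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
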